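\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Kcal{\mathcal K}
\newcommand\Hcal{\mathcal H}
\newcommand\Qcal{\mathcal Q}
\newcommand\Ccal{\mathcal C}
\newcommand\Rcal{\mathcal R}
\newcommand\Bcal{\mathcal B}
\newcommand\Dcal{\mathcal D}
\newcommand\Lcal{\mathcal L}
\newcommand\ii{\mathrm i}

\begin{document}

\title{\bf The zero mass problem for quasilinear Klein-Gordon systems in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quasilinear Klein-Gordon systems in $\RR^{2+1}$ under the null condition, where each unknown $u_i$ has its own mass $m_i\in[0,1]$. Every triple of unknowns is assumed to be non-resonant or to interact variationally. This covers all systems with a common mass, and Euler-Lagrange systems with derivative couplings and arbitrary masses, including vanishing and resonant ones. We prove three results: 1) small compactly supported data give global solutions, with a smallness threshold independent of the masses; 2) the gradient of $u_i$ decays like $(t^{1/2}+m_it)^{-1}$, as it does for free solutions; 3) when the masses go to $0$, the solution converges to that of the wave system uniformly in space and time. The proof combines the hyperboloidal foliation with a comparison principle valid for every mass and with almost conserved quantities along timelike rays.
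\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier results}

The small data theories of wave equations and of Klein-Gordon equations rest on different tools, although one equation is a limit of the other. The zero mass problem asks which nonlinearities admit global solutions uniformly in the mass. Dong \cite{D1,D2} studied it in $\RR^{3+1}$, and showed in \cite{D2} that semilinear null forms with a common mass $m\in[0,1]$ have this property, with decay $(t+mt^{3/2})^{-1}$. The motivation there comes from field theories with several masses of very different sizes. Mass uniform results are also known for Dirac-Klein-Gordon systems in three and four space dimensions \cite{Zhang1,Zhao}, and for the cubic Dirac equation in two \cite{DL}.

For quadratic equations in $\RR^{2+1}$, each fixed choice of masses is already a borderline problem. For zero mass, Alinhac \cite{Al2} proved global existence under a quadratic and a cubic null condition. For positive mass, global existence is due to Simon-Taflin \cite{ST} and Ozawa-Tsutaya-Tsutsumi \cite{OTT}. With several positive masses, a resonance $m_i=m_j+m_k$ can destroy the linear decay \cite{Su}, and structural conditions which prevent this were found in \cite{DFX,KS,KOS}. Coupled wave and Klein-Gordon systems were treated, for various couplings, in \cite{St,IS,Ma,D3,DMY,Zhang2}. In these works the masses are fixed.

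Our goal is one theorem in $\RR^{2+1}$ which passes through all of these regimes with the same constants. To our knowledge, a mass uniform result was not available in this dimension even for the system of \cite{D2}, or for a single quadratic quasilinear equation.

\subsection{Model of interest}

For $u=(u_1,\dots,u_n)$ and $m=(m_1,\dots,m_n)\in[0,1]^n$ we consider
\begin{equation}\label{eq:model}
-\Box u_i+m_i^2u_i=F_i:=G_{ik}^{\alpha\beta}(u,\del u)\,\del_\alpha\del_\beta u_k+S_i(u,\del u)+K_{ijk}(u)\,m_jm_k\,u_ju_k ,
\end{equation}
with data $(u,\del_tu)=(u^0,u^1)$ at $t=2$. Here $\Box=\eta^{\alpha\beta}\del_\alpha\del_\beta$ with $\eta=\mathrm{diag}(-1,1,1)$, and repeated indices other than $i$ are summed. The coefficients are smooth near the origin, and
\[
G_{ik}^{\alpha\beta}=G_{ki}^{\alpha\beta}=G_{ik}^{\beta\alpha},\qquad G(u,0)=0,\qquad S(u,p)=O(|p|^2).
\]
We impose the quadratic and cubic null conditions: for all small $u$ and all $\xi$ with $\xi^\alpha\xi_\alpha=0$,
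\begin{equation}\label{eq:null}
G_{ik}^{\alpha\beta}(u,a\otimes\xi)\,\xi_\alpha\xi_\beta=O(|a|^3),\qquad S_i(u,a\otimes\xi)=O(|a|^4)\qquad\text{as }a\to0\text{ in }\RR^n .
\end{equation}
A polynomial vanishing on the null cone is divisible by $\xi^\alpha\xi_\alpha$. Hence there are constants $A^\gamma_{ijk}$ and $B_{ijk}=B_{ikj}$ such that, for every $\xi$,
\[
G_{ik}^{\alpha\beta}(0,a\otimes\xi)\xi_\alpha\xi_\beta=\xi^\alpha\xi_\alpha\,A^\gamma_{ijk}\xi_\gamma a_j+O(|a|^2),\qquad
S_i(0,a\otimes\xi)=\xi^\alpha\xi_\alpha\,B_{ijk}a_ja_k+O(|a|^3).
\]
Fix $c_0\in(0,1]$. A triple of indices $(i,j,k)$, repetitions allowed, is called
\begin{itemize}
\item \emph{variational} if $A^\gamma_{ijk}$ is unchanged by permutations of the triple, and $B$ and $K(0)$ vanish on all its permutations;
\item \emph{non-resonant} if $m_i,m_j,m_k$ and all four numbers $|m_i\pm m_j\pm m_k|$ are at least $c_0\max\{m_i,m_j,m_k\}$.
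\end{itemize}
We call $m$ \emph{admissible} if every triple has at least one of these properties. Here are the main examples.
\begin{enumerate}
\item Equal masses $m_i=m\in[0,1]$ are always admissible. This includes every scalar equation, the two dimensional version of the system in \cite{D2}, and, in stereographic coordinates, the baby Skyrme model near its vacuum with any pion mass $m\le1$.
\item Take the Lagrangian $\frac12\sum_i(\del^\alpha u_i\del_\alpha u_i+m_i^2u_i^2)+H(\del u)$ with $H(p)=O(|p|^3)$. Then $G^{\alpha\beta}_{ik}(a\otimes\xi)\xi_\alpha\xi_\beta=\del_{a_i}\del_{a_k}H(a\otimes\xi)$. So \eqref{eq:null} says that $H(a\otimes\xi)=O(|a|^5)$ for null $\xi$, and all triples are variational. Every $m\in[0,1]^n$ is admissible.
\item The strong null forms $Q_{\alpha\beta}(u_j,u_k)$ and $Q_{\alpha\beta}(u_j,\del u_k)$ do not contribute to $A$ or $B$. Adding them does not affect admissibility.
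\end{enumerate}

\subsection{Difficulties and new observations}

In $\RR^{3+1}$, null forms are integrable in the hyperboloidal energy estimate. In $\RR^{2+1}$ they are exactly borderline. The energies of high order must be allowed to grow, and the decay of $\del u$ and $\del^2u$ must then be recovered without any loss. For fixed masses one uses the scaling vector field, or normal forms which divide by $m_i$ and $m_i\pm m_j\pm m_k$. Neither is available here.

We work on the hyperboloids of Klainerman \cite{Kl}, H\"ormander \cite{Ho} and LeFloch-Ma \cite{LM1}, and reduce the system to ordinary differential equations along timelike rays, as in \cite{Kl,DFX,LM2}. The error in this reduction is integrable only if $u$ itself decays, with no loss at the light cone and no factor $m_i^{-1}$. Two observations give this decay.

First, in two space dimensions the Klein-Gordon kernel is dominated in absolute value by the wave kernel. A comparison argument in the spirit of John \cite{Jo} therefore works for every mass, and it removes the losses near the light cone. Second, in logarithmic hyperbolic time the equation is a damped oscillator on the hyperbolic plane, whose frequency increases and is at least $1/2$. An energy one derivative below the natural one then decays at a mass independent rate. To apply this we use the divergence structure of null forms, as was done on flat slices in \cite{Ka,D2}.

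It remains to control the system along a ray, where resonances do occur. Kawahara-Sunagawa \cite{KS} did this for one resonant pair of fixed masses by a weighted quadratic quantity. We need such a quantity for all mass vectors at once, and it must weight heavy fields more than light ones in order to control $\del^2u$. Our third observation is that suitable weights, of Manley-Rowe type, always exist with bounds depending only on $n$ (Proposition \ref{prop:weights}). The argument is closed by a hierarchy of slowly growing energies, as in \cite{LM2}.

\subsection{Main theorem}

We write $r=|x|$ and $\la a\ra=(1+a^2)^{1/2}$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $G,S,K,n,c_0$ and the integer $N$ below. They never depend on the masses.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:null} and let $N\ge16$. There exist $\eps_0,\nu>0$, independent of $m$, with the following property. For every admissible $m\in[0,1]^n$ and all smooth data supported in $\{r\le1\}$ with
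\[
\|u^0\|_{H^{N+1}}+\|u^1\|_{H^N}\le\eps\le\eps_0,
\]
the system \eqref{eq:model} has a unique smooth solution for all $t\ge2$, and
\begin{equation}\label{eq:decay}
|\del u_i|\lesssim\frac{\eps}{t^{1/2}\la t-r\ra^{1/2}+m_it},\qquad
|u_i|\lesssim\frac{\eps}{t^{1/2}\la t-r\ra^{\nu-1/2}+m_it}.
\end{equation}
\end{theorem}

Thus $\del u_i$ decays like a free wave until $t\sim m_i^{-2}$ and like a free Klein-Gordon field afterwards, whatever the other masses are. Let $u^{(m)}$ denote the solution, and note that $m=0$ is always admissible.

\begin{theorem}\label{thm:conv}
Under the assumptions of Theorem \ref{thm:main}, for the same data,
\[
\sup_{t\ge2,\ x\in\RR^2}\Big(|u^{(m)}-u^{(0)}|+|\del u^{(m)}-\del u^{(0)}|\Big)\lesssim\eps\,|m|^{\nu/3}.
\]
\end{theorem}

Neither hypothesis of Theorem \ref{thm:main} can be dropped. For scalar equations with $F=G^{\alpha\beta}(\del u)\del_\alpha\del_\beta u$ and $m=0$, generic small solutions blow up if the quadratic or the cubic null condition fails \cite{Al1,Al2}. The system with $m=(1/2,1)$, $F_1=0$, $F_2=m_1^2u_1^2$ satisfies \eqref{eq:null} but is not admissible. It has arbitrarily small solutions whose energy norm grows like $\log t$ (see \cite{Su} and \cite[Section 1]{KS}), which is incompatible with \eqref{eq:decay}.

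We do not claim that the exponent $\nu$ in the bound for $u_i$ itself is optimal. Also, for fixed masses, several of the works cited above allow non-compact data or nonlinearities which are not covered here.

\subsection{Outline}

Section \ref{sec:pre} contains the notation and the estimates for null forms and energies. Section \ref{sec:key} provides the three mass independent tools. In Section \ref{sec:exist} we set up the bootstrap and close it, using pointwise bounds which are proved in Section \ref{sec:decay}. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}

All functions are smooth and supported in $\Kcal=\{t\ge2,\ t\ge r+1\}$, unless stated otherwise. We set
\[
s=\sqrt{t^2-r^2},\qquad \tau=t/s,\qquad q=s^2/t,\qquad\omega=(1,-x/t).
\]
In $\Kcal$ we have $s=\tau q$, $t=\tau^2q$, $1\le\tau\le s$ and $1\le t-r\le q\le2(t-r)$.

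Let $L_a=x^a\del_t+t\del_a$ and $\Omega=x^1\del_2-x^2\del_1$. We write $\Gamma$ for any of $L_1,L_2,\Omega$, and $Z$ for any $\Gamma$ or $\del_\alpha$. These fields commute with $\Box$. Moreover $[Z,\del_\alpha]$ is a constant combination of translations, and $|\Omega\phi|\lesssim|L\phi|$ in $\Kcal$. With $D=t\del_t+x^a\del_a$,
\begin{equation}\label{eq:frame}
\del_\alpha\phi=\omega_\alpha\del_t\phi+O(t^{-1}|L\phi|),\qquad q\,\del_\alpha\phi=\omega_\alpha D\phi+O(|L\phi|).
\end{equation}
A \emph{ray} is a half-line from the origin. Along a ray $\tau$ and $\omega$ are constant, and $D=s\frac d{ds}=q\frac d{dq}$.

The rays identify each hyperboloid $\Hcal_s=\{t^2-r^2=s^2\}$ with the hyperbolic plane $\HH^2$, on which the $\Gamma$ are Killing fields. We have $\Delta_\HH=L_1^2+L_2^2-\Omega^2$, $|\nabla_\HH\phi|\le|L\phi|$, and
\begin{equation}\label{eq:hyp}
-s^2\Box=D^2+D-\Delta_\HH,\qquad s^2Q_0(\phi,\psi)=-D\phi\,D\psi+\nabla_\HH\phi\cdot\nabla_\HH\psi .
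\end{equation}
Here $Q_0(\phi,\psi)=\del^\alpha\phi\,\del_\alpha\psi$, and we also write $Q_{\alpha\beta}(\phi,\psi)=\del_\alpha\phi\,\del_\beta\psi-\del_\beta\phi\,\del_\alpha\psi$.

We use two $L^2$ norms on $\Hcal_s$: $\|\cdot\|_f$ for the measure $dx$, and $\|\cdot\|_h$ for the area of $\HH^2$. The ratio of these measures is $s^2\tau$, so $\|\phi\|_h\le s^{-1}\|\phi\|_f$. The hyperbolic area of $\Hcal_s\cap\Kcal$ is at most $2\pi s$.

Finally, with $M=\mathrm{diag}(m_i)$ and $P=-\Box+M^2$, we put
\[
Y(\phi)=\tau|\phi|+s|\del\phi|+|L\phi|+t|M\phi|,\qquad E(s,\phi)=\|t^{-1}Y(\phi)\|_f,
\]
and $Y_l=\sum_{|I|\le l}Y(Z^Iu)$, $E_l(s)=\sum_{|I|\le l}E(s,Z^Iu)$.

\subsection{Estimates for commutators and null forms}

Let $T$ be a constant tensor with $T(\xi,\dots,\xi)=0$ for null $\xi$. Then $T(\omega,\dots,\omega)=O(\tau^{-2})$, so \eqref{eq:frame} gives
\begin{equation}\label{eq:nullest}
|T(\del\phi_1,\dots,\del\phi_p)|\lesssim\tau^{-2}\prod_a|\del\phi_a|+t^{-1}\sum_a|L\phi_a|\prod_{b\ne a}|\del\phi_b| .
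\end{equation}
If the last argument is $\del^2\phi_p$, the same holds with $\del\phi_p$ in place of $\phi_p$ on the right. For $Q_{\alpha\beta}$ the first term on the right is absent. In the same way,
\begin{equation}\label{eq:second}
\tau^2|\Box\phi|\lesssim|\del^2\phi|+q^{-1}|L\del\phi|,\qquad |\del^2\phi|\lesssim\tau^2|\Box\phi|+q^{-1}|L\del\phi| ,
\end{equation}
because $\del_\alpha\del_\beta\phi=\omega_\alpha\omega_\beta\del_t^2\phi+O(t^{-1}|L\del\phi|)$ and $\omega^\alpha\omega_\alpha=-\tau^{-2}$.

\begin{lemma}\label{lem:struct}
$F_i$ is a finite sum of terms $c(u)\Qcal$, $c(u)\Ccal$ and $c(u,\del u)\Rcal$ with smooth coefficients $c$. Here $\Qcal$ is one of
\[
Q_0(u_j,u_k),\quad m_jm_ku_ju_k,\quad Q_{\alpha\beta}(u_j,u_k),\quad Q_{\alpha\beta}(u_j,\del u_k),\quad\del u_j\,\Box u_k,
\]
$\Ccal$ is a cubic null form, and $\Rcal$ is a product of four derivatives of $u$. In $\Ccal$ and $\Rcal$, only the last factor may be a second derivative. Up to strong null forms, the terms $c(0)\Qcal$ add up to
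\begin{equation}\label{eq:quad}
B_{ijk}Q_0(u_j,u_k)+K_{ijk}(0)m_jm_ku_ju_k+A^\gamma_{ijk}\,\del_\gamma u_j\,\Box u_k .
\end{equation}
\end{lemma}

\begin{proof}
Expand $G$ and $S$ in $\del u$. By \eqref{eq:null}, the quadratic and cubic Taylor terms are null forms. A semilinear quadratic null form is a combination of $Q_0$ and the $Q_{\alpha\beta}$. A quasilinear one, $g^{\alpha\beta\gamma}\del_\gamma\phi\,\del_\alpha\del_\beta\psi$, has $g^{\alpha\beta\gamma}=\eta^{\alpha\beta}A^\gamma+h^{\alpha\beta\gamma}$, where $h$ is symmetric in $\alpha,\beta$ and its total symmetrisation vanishes. Then $h^{\alpha\beta\gamma}\del_\gamma\phi\,\del_\alpha\del_\beta\psi=\frac23h^{\alpha\beta\gamma}Q_{\gamma\alpha}(\phi,\del_\beta\psi)$.
\end{proof}

Each of these families spans a Lorentz invariant space. Hence $Z^IF$ is a sum of terms of the same types, with coefficient $Z^{I_0}c$ and arguments $Z^{I_1}u,Z^{I_2}u,\dots$, where $l_a=|I_a|$ satisfy $\sum l_a\le|I|$. The terms in which a second derivative falls on an argument of order $|I|$ add up to $G^{\alpha\beta}\del_\alpha\del_\beta Z^Iu$. From \eqref{eq:nullest} and $|L\phi|\le\tau^{-1}Y(L\phi)$ we obtain
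\begin{align}
t^2|\Qcal|&\lesssim Y_{l_1+1}Y_{l_2+1},& t^2|\Ccal|&\lesssim s^{-1}\textstyle\prod_aY_{l_a+1},& t^2|\Rcal|&\lesssim q^{-2}\textstyle\prod_aY_{l_a+1},\label{eq:low}\\
t|\Qcal|&\lesssim s^{-1}Y_{l_1}Y_{l_2^*},& t|\Ccal|&\lesssim s^{-2}Y_{l_1}Y_{l_2}Y_{l_3^*},& t|\Rcal|&\lesssim s^{-2}Y_{l_1}Y_{l_2}Y_{l_3}Y_{l_4^*}.\label{eq:high}
\end{align}
Here $l^*=l+1$ if the factor carries two derivatives, and $l^*=l$ otherwise. If $|Z^Iu|$ is small for $|I|\le N/2+1$, the chain rule gives
\begin{equation}\label{eq:coef}
|Z^{I_0}c|\lesssim1\quad(l_0\le N/2),\qquad |Z^{I_0}c|\lesssim1+\tau^{-1}Y_{l_0}\quad(l_0\le N).
\end{equation}

\subsection{Sobolev-type inequalities}

We use three standard facts:
\begin{equation}\label{eq:sob}
\sup_{\Hcal_s}t|\phi|\lesssim\sum_{|J|\le2}\|\Gamma^J\phi\|_f,\qquad
\sup_{\Hcal_s}|\phi|\lesssim\|\phi\|_h+\|\Delta_\HH\phi\|_h,\qquad -\Delta_\HH\ge\tfrac14 .
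\end{equation}
The first is in \cite[Section 7.6]{Ho}, the second is the Sobolev embedding on $\HH^2$, and the third is in \cite{McK}. Since $\Gamma s=0$ and $|\Gamma^Jt|\lesssim t$, the first gives $Y_{N-2}\lesssim E_N(s)$ on $\Hcal_s$.

The $\Gamma$ are skew-adjoint for $\|\cdot\|_h$. So $n_l=\sum_{|J|\le l}\|\Gamma^J\phi\|_h$ satisfies $n_l^2\lesssim n_{l-1}n_{l+1}$, and therefore
\begin{equation}\label{eq:interp}
n_l\lesssim n_0^{1-l/l'}\,n_{l'}^{\,l/l'},\qquad 0\le l\le l'\le N,\quad l'\ge1.
\end{equation}

\subsection{Energy estimates}

\begin{proposition}\label{prop:energy}
Suppose $Y_0+\tau|Lu|+s|\del^2u|+|L\del u|\le\theta$, with $\theta$ small. If $P\phi-G^{\alpha\beta}(u,\del u)\del_\alpha\del_\beta\phi=g$, then
\[
E(s,\phi)\lesssim E(2,\phi)+\int_2^s\Big(\frac{\theta}{s'}E(s',\phi)+\|g\|_f\Big)\,ds' .
\]
\end{proposition}

\begin{proof}
We apply \eqref{eq:frame} and the null condition to the part of $G$ which is linear in $\del u$, and bound the rest directly. As $t\le s^2$, we get
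\[
|G|+|\del G|\lesssim\theta s^{-1},\qquad t^{-1}|LG|+|\omega_\alpha\omega_\beta\del_tG^{\alpha\beta}|\lesssim\theta t^{-1},\qquad|\omega_\alpha\omega_\beta G^{\alpha\beta}|\lesssim\theta\tau^{-2}.
\]
Multiply the equation by $\del_t\phi$ and integrate, using the symmetry of $G$ and $dt\,dx=\tau^{-1}ds\,dx$. The flux density through $\Hcal_s$ is
\[
\tfrac12\big(\tau^{-2}|\del_t\phi|^2+t^{-2}|L\phi|^2+|M\phi|^2\big)-\omega_\alpha G^{\alpha\beta}\del_\beta\phi\cdot\del_t\phi+\tfrac12G^{\alpha\beta}\del_\alpha\phi\cdot\del_\beta\phi .
\]
By \eqref{eq:frame}, the last two terms are $O(\theta)$ times the first one. The bulk term is
\[
\tau^{-1}\Big(g\cdot\del_t\phi-\del_\alpha G^{\alpha\beta}\del_\beta\phi\cdot\del_t\phi+\tfrac12\del_tG^{\alpha\beta}\del_\alpha\phi\cdot\del_\beta\phi\Big)=O\big(|g|\,t^{-1}Y(\phi)+\theta s^{-1}t^{-2}Y(\phi)^2\big).
\]
This bounds every part of $E(s,\phi)$ except $s^{-1}\|\phi\|_f$. For that part we integrate $\frac d{ds}\|\phi\|_f\le\|\tau^{-1}\del_t\phi\|_f$.
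\end{proof}

\section{Mass independent estimates for Klein-Gordon equations}\label{sec:key}

In the first two propositions, $\phi$ is scalar and $m\ge0$ is a number.

\begin{proposition}[Comparison]\label{prop:comp}
Let $|\gamma|\le1/4$. Suppose that in $\Kcal\cap\{s\le s_*\}$ we have
\[
t^2|(-\Box+m^2)\phi|\le b\,\tau^{1/2}q^\gamma,\qquad\text{and}\quad|\phi|+|\del\phi|\le b\ \text{ for }t\le3 .
\]
Then $\tau|\phi|\lesssim b\,q^\gamma$ in the same region.
\end{proposition}

\begin{proof}
After multiplying $\phi$ by a cutoff in $t$, we may assume that its data vanish. The retarded fundamental solution of $-\Box+m^2$ is $\mathcal G_m=\cos(ms)/(2\pi s)$ on $\{t>r\}$, so $|\mathcal G_m|\le\mathcal G_0$. The past of a point of the region meets $\Kcal$ only inside the region. It thus suffices to bound $\mathcal G_0*(t^{-2}\tau^{1/2}q^\gamma1_{t>r})$.

Let $U=(3\tau^{-1}-\tau^{-3/2})q^\gamma$ for $t>r$, and $U=0$ elsewhere. From \eqref{eq:hyp} and the identity $\Delta_\HH\tau^{-a}=a(a-1)\tau^{-a}-a(a+1)\tau^{-a-2}$ we find
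\[
-s^2\Box U=q^\gamma\Big((\tfrac34+\gamma)\tau^{-3/2}+3(1+\gamma)(2+\gamma)\tau^{-3}-(\tfrac32+\gamma)(\tfrac52+\gamma)\tau^{-7/2}\Big)\ge\tfrac12q^\gamma\tau^{-3/2}.
\]
No measure appears on the light cone. Indeed, cutting $U$ off at $s\sim\sigma$ produces an error $O(s^{-2}U)$ supported there, and $s^{-2}U\asymp s^{2\gamma-1}t^{-1-\gamma}$ is locally integrable, so the error tends to $0$ with $\sigma$. Hence
\[
U=\mathcal G_0*(-\Box U)\ge\tfrac12\,\mathcal G_0*(t^{-2}\tau^{1/2}q^\gamma1_{t>r}).\qedhere
\]
\end{proof}

\begin{proposition}[Decay in $L^2(\HH^2)$]\label{prop:dual}
Suppose $s^2(-\Box+m^2)\phi=Dg_0+\mathrm{div}_\HH\,g_1+g_2+ms\,g_3$. Set
\[
\Lambda=(-\Delta_\HH+m^2s^2)^{1/2},\qquad H(s)=\|\phi\|_h+\|\Lambda^{-1}(D\phi-g_0)\|_h .
\]
Then
\[
s^{1/50}H(s)\lesssim H(2)+\int_2^s s'^{\,1/50}\sum_{a=0}^3\|g_a\|_h\,\frac{ds'}{s'} .
\]
\end{proposition}

\begin{proof}
We have $\|\Lambda^{-1}\|\le2$ and $D\Lambda^{-1}=-\Theta\Lambda^{-1}$, where $\Theta=m^2s^2\Lambda^{-2}$ satisfies $0\le\Theta\le1$. Let $y=\Lambda^{-1}(D\phi-g_0)$. By \eqref{eq:hyp},
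\[
D\phi=\Lambda y+g_0,\qquad Dy=-(1+\Theta)y-\Lambda\phi+\Lambda^{-1}(\mathrm{div}_\HH\,g_1+g_2+ms\,g_3-g_0).
\]
The last term has norm $O(\sum\|g_a\|_h)$. The functional $\mathsf H=\|\phi\|_h^2+\|y\|_h^2+\frac1{10}\la\Lambda^{-1}\phi,y\ra$ lies between $\frac9{10}$ and $\frac{11}{10}$ times $\|\phi\|_h^2+\|y\|_h^2$. Up to an error $O(\mathsf H^{1/2}\sum\|g_a\|_h)$,
\begin{align*}
\tfrac12D\mathsf H&=-\la(1+\Theta)y,y\ra+\tfrac1{20}\big(\|y\|_h^2-\|\phi\|_h^2-\la(1+2\Theta)\Lambda^{-1}\phi,y\ra\big)\\
&\le-\tfrac{19}{20}\|y\|_h^2-\tfrac1{20}\|\phi\|_h^2+\tfrac3{10}\|\phi\|_h\|y\|_h\le-\tfrac1{40}\big(\|\phi\|_h^2+\|y\|_h^2\big)\le-\tfrac1{50}\mathsf H .
\end{align*}
Integration in $\log s$ gives the claim.
\end{proof}

\begin{proposition}[Weights compatible with all resonances]\label{prop:weights}
For every $\mu\in[0,\infty)^n$ there are numbers $\lambda_i\asymp\la\mu_i\ra^2$ such that, for all triples and all signs $\iota_1,\iota_2,\iota_3$,
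\begin{equation}\label{eq:weights}
|\iota_1\lambda_i\mu_i+\iota_2\lambda_j\mu_j+\iota_3\lambda_k\mu_k|\lesssim\max\{\lambda_i,\lambda_j,\lambda_k\}\,|\iota_1\mu_i+\iota_2\mu_j+\iota_3\mu_k| .
\end{equation}
The constants depend only on $n$.
\end{proposition}

\begin{proof}
Let $\Lcal$ be the finite set of linear forms $x_i$ and $\pm x_i\pm x_j\pm x_k$ on $\RR^n$. There is $C_0\ge1$ such that, for each $\Lcal'\subset\Lcal$, the sup-norm distance from $x$ to the common kernel of $\Lcal'$ is at most $C_0\max_{\ell\in\Lcal'}|\ell(x)|$. Put $b=6C_0$.

Fix $p$ with $\mu_p>0$. By the pigeonhole principle, there is $\theta\in\{\mu_pb^{-a}:0\le a\le\#\Lcal\}$ such that no value $|\ell(\mu)|$, $\ell\in\Lcal$, lies in $[\theta/b,\theta)$. Let $\Lcal'=\{\ell:|\ell(\mu)|<\theta/b\}$, and choose $\mu^{(p)}$ in its common kernel within distance $\theta/6$ of $\mu$. Then
\[
\ell(\mu^{(p)})=0\quad(\ell\in\Lcal'),\qquad|\ell(\mu^{(p)})-\ell(\mu)|\le\tfrac12|\ell(\mu)|\quad(\ell\notin\Lcal').
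\]
Taking $\ell=x_i$, we see that $0\le\mu_i^{(p)}\le2\mu_i$ and $\mu_p^{(p)}\ge\mu_p/2$. Moreover $\mu_i^{(p)}=0$ unless $\mu_p\le b^{\#\Lcal+1}\mu_i$.

Define $\lambda_i=1+\sum_p\mu_p^2\,\mu_i^{(p)}/\mu_i$ if $\mu_i>0$, and $\lambda_i=1$ otherwise. Then $\lambda_i\asymp\la\mu_i\ra^2$. For $\ell=\iota_1x_i+\iota_2x_j+\iota_3x_k$, the left side of \eqref{eq:weights} equals $|\ell(\mu)+\sum_p\mu_p^2\,\ell(\mu^{(p)})|$. We have $|\ell(\mu^{(p)})|\le2|\ell(\mu)|$, and only those $p$ with $\mu_p\lesssim\max\{\mu_i,\mu_j,\mu_k\}$ contribute. This proves \eqref{eq:weights}.
\end{proof}

\section{Proof for the global existence result}\label{sec:exist}

\subsection{Initialisation of the bootstrap method}

We fix the exponents
\[
\kappa=\frac1{200N},\qquad\nu=\frac\kappa{30},\qquad\delta=\frac\nu{400},\qquad\delta_1=\frac\delta{N+1}.
\]
In an exponent, $C\delta$ always stands for a multiple of $\delta$ with $C\le100$, so that $C\delta\le\nu/4$.

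The classical local theory gives a unique solution for $2\le t\le3$, uniformly in $m$. It is supported in $\Kcal$ and satisfies $E_N(2)\lesssim\eps$. All the pointwise bounds below hold for $t\le3$ by the Sobolev inequality. Let $\eps_1=C_1\eps$, with $C_1$ large and $\eps_1$ small. The implicit constants will not depend on $C_1$. We assume that, for $2\le s<s_1$,
\begin{equation}\label{eq:BA}
E_N(s)\le\eps_1s^\delta,\qquad Y_0+s|\del^2u|+\tau\sum_{|I|\le N/2+1}|Z^Iu|\le\eps_1^{1/2},
\end{equation}
and we take $s_1>2$ maximal.

\begin{lemma}\label{lem:weak}
Under \eqref{eq:BA} we have $Y_{N-2}\lesssim\eps_1s^\delta$, and
\begin{align}
t^2|Z^IF|&\lesssim\eps_1^2s^{5\delta},&&|I|\le N-3,\label{eq:F1}\\
t|Z^IF|&\lesssim\eps_1s^{-1+C\delta}\,Y_{|I|+1},&&|I|\le N-1,\label{eq:F2}\\
s^2|\Qcal|+s^2|F|&\lesssim\eps_1,&&\text{for each $\Qcal$ of Lemma \ref{lem:struct}}.\label{eq:F3}
\end{align}
\end{lemma}

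\begin{proof}
The first bound follows from \eqref{eq:sob}. Then \eqref{eq:F1} follows from \eqref{eq:low} and \eqref{eq:coef}. We get \eqref{eq:F2} from \eqref{eq:high} and \eqref{eq:coef}, since at most one factor of each product has order above $N/2+1$. For \eqref{eq:F3} we use \eqref{eq:nullest}, the second assumption in \eqref{eq:BA}, and $|L\del u|\lesssim\eps_1s^{\delta-1}$.
\end{proof}

The next statement is the core of the argument. Its proof uses only \eqref{eq:BA} and Lemma \ref{lem:weak}, and occupies Section \ref{sec:decay}.

\begin{proposition}\label{prop:point}
Under \eqref{eq:BA} we have, for $s<s_1$,
\begin{align}
\tau|Z^Iu|&\lesssim\eps_1q^{-\nu},\qquad|I|\le N-5,\label{eq:P1}\\
Y_0+s|\del^2u|+t|M\del u|&\lesssim\eps_1,\label{eq:P2}\\
Y_{N-7}&\lesssim\eps_1q^{\delta_1/2}.\label{eq:P3}
\end{align}
\end{proposition}

\subsection{Improved energy estimates and global existence result}

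\begin{proposition}\label{prop:impr}
Under \eqref{eq:BA} we have $E_l(s)\lesssim\eps\,s^{(l+1)\delta_1}$ for $0\le l\le N$.
\end{proposition}

\begin{proof}
Let $|I|\le l$ and $g=Z^IF-G^{\alpha\beta}\del_\alpha\del_\beta Z^Iu$. We claim that
\begin{equation}\label{eq:source}
t|g|\lesssim\eps_1^{1/2}s^{-1}\big(Y_l+s^{\delta_1}Y_{l-1}\big),\qquad Y_{-1}:=0 .
\end{equation}
Since $N\ge16$, the bound \eqref{eq:P3} applies to all orders up to $N/2+1$. In the terms of $g$, second derivatives fall only on arguments of order at most $l-1$. By \eqref{eq:high} and \eqref{eq:coef}, the cubic and quartic terms contribute $O(\eps_1s^{-2+C\delta}Y_l)$.

Next consider quadratic terms with a bounded coefficient. Write $\phi=Z^{I_1}u_j$ and $\psi=Z^{I_2}u_k$.
\begin{itemize}
\item The three semilinear forms contribute $O(s^{-1}Y_{l_1}Y_{l_2})$. If one order equals $l$, the other is $0$ and we use \eqref{eq:P2}. Otherwise we use \eqref{eq:P3} for the factor of lower order.
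\item In $\del\phi\,\Box\psi$ we substitute $\Box\psi=m_k^2\psi-Z^{I_2}F_k$. The first part again contributes $O(s^{-1}Y_{l_1}Y_{l_2})$. By \eqref{eq:F2}, the second contributes $O(\eps_1s^{-2+C\delta}Y_l)$.
\item We have $t|Q_{\alpha\beta}(\phi,\del\psi)|\lesssim|L\phi||\del^2\psi|+s^{-2}Y_{l_1}Y_{l_2+1}$. The last term is $O(\eps_1s^{-2+\delta}Y_l)$. If $l_1\le N/2$, the first is $O(\eps_1^{1/2}s^{-1}Y_l)$ by \eqref{eq:BA}. If $l_1=l$, it is $O(\eps_1s^{-1}Y_l)$ by \eqref{eq:P2}. In the remaining case it is $O(\eps_1s^{-1+\delta_1}Y_{l-1})$ by \eqref{eq:P3}.
\end{itemize}
By \eqref{eq:coef}, it remains to treat $\tau^{-1}Y_{l_0}\,t|\Qcal|$ with $l_0>N/2$. For $l_0=l$ this is $O(\eps_1s^{-1}Y_l)$ by \eqref{eq:F3}. For $l_0<l$ it is $O(\eps_1^2s^{-1+\delta_1}Y_{l-1})$ by \eqref{eq:high} and \eqref{eq:P3}. This proves \eqref{eq:source}.

Proposition \ref{prop:energy} now gives
\[
E_l(s)\lesssim\eps+\eps_1^{1/2}\int_2^s\big(E_l(s')+s'^{\,\delta_1}E_{l-1}(s')\big)\frac{ds'}{s'} .
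\]
For $\eps_1^{1/2}\ll\delta_1$, the result follows by Gronwall's inequality and induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:impr} gives $E_N\lesssim\eps s^\delta$. By \eqref{eq:P1} and \eqref{eq:P2}, the second quantity in \eqref{eq:BA} is $O(\eps_1)$. We choose $C_1$ large and then $\eps_0$ small, so that both bounds in \eqref{eq:BA} hold with an extra factor $1/2$. The hyperboloids are spacelike for the system, as the proof of Proposition \ref{prop:energy} shows. If $s_1$ were finite, the local theory would therefore extend the solution and \eqref{eq:BA} beyond $s_1$. Hence $s_1=\infty$. Since $s^2\asymp t\la t-r\ra$ and $\tau^2\asymp t/\la t-r\ra$ in $\Kcal$, the bounds \eqref{eq:P1} and \eqref{eq:P2} give \eqref{eq:decay}.
\end{proof}

\section{Proof for the uniform pointwise decay result}\label{sec:decay}

In this section we assume \eqref{eq:BA} and prove Proposition \ref{prop:point}.

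\subsection{Removing the loss at the light cone}

Fix a ray and let a prime denote $d/dq$ along it. For $\phi=Z^Iu_i$ we set
\[
\mu_i=\tau m_i,\qquad W=W_i^I=s\phi,\qquad z=z_i^I=W'+\ii\mu_iW .
\]
Then $W'=\tau(\phi+D\phi)$ and $\mu_iW=tm_i\phi$. From \eqref{eq:frame} and \eqref{eq:hyp} we get
\begin{gather}
s\,\del_\alpha\phi=\omega_\alpha W'+O(\tau|\phi|+\tau|L\phi|),\label{eq:ray1}\\
z'=\ii\mu_iz+\rho,\qquad\rho=\rho_i^I=q^{-1}\big(\tau^{-1}t^2Z^IF_i+\tau\Delta_\HH\phi\big).\label{eq:ray2}
\end{gather}
The ray enters $\Kcal\cap\{s\ge2\}$ either through $\{t=r+1\}$, where $z=0$, or through $\Hcal_2$, where $\tau\le5/4$ and $z=O(\eps)$. All integrations along the ray start at this point.

\begin{lemma}\label{lem:cone}
We have $Y_{N-5}\lesssim\eps_1q^{5\delta}$, and $t^2|Z^IF|\lesssim\eps_1^2q^{25\delta}$ for $|I|\le N-6$.
\end{lemma}

\begin{proof}
We have $s^{5\delta}\le\tau^{1/2}q^{5\delta}$. So \eqref{eq:F1} and Proposition \ref{prop:comp} give $\tau|Z^Iu|\lesssim\eps_1q^{5\delta}$ for $|I|\le N-3$. For $|I|\le N-5$ it follows that $|\rho|\lesssim\eps_1q^{-1+5\delta}$, and hence $|z|\lesssim\eps_1q^{5\delta}$. The bound for $Y_{N-5}$ follows from \eqref{eq:ray1}, and that for $Z^IF$ from \eqref{eq:low} and \eqref{eq:coef}.
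\end{proof}

\subsection{The mass independent decay of the solution}

\begin{lemma}\label{lem:int}
For $|J|\le N-4$ we have $|\Gamma^Ju_i|+\la m_is\ra^{-1}|D\Gamma^Ju_i|\lesssim\eps_1s^{-\kappa}$.
\end{lemma}

\begin{proof}
We first write $s^2F_i$ in the form required by Proposition \ref{prop:dual}, with $m=m_i$ and
\begin{equation}\label{eq:g}
\textstyle\sum_a|g_a|\lesssim\eps_1^{1/2}|u|+\eps_1s^{-1+C\delta}.
\end{equation}
For a vector field $V$, let $|V|_*$ be the Euclidean length of its components in an orthonormal frame whose timelike vector is tangent to the ray. The Minkowski metric is $-ds^2+s^2g_\HH$, so
\[
s^2\del_\alpha V^\alpha=Dg_0+g_0+\mathrm{div}_\HH\,g_1,\qquad|g_0|+|g_1|\lesssim s|V|_* .
\]
This frame is obtained by a boost with Lorentz factor $\tau$. Hence constant vectors and constant two-forms have components $O(\tau)$ in it. By \eqref{eq:frame} and \eqref{eq:BA}, the spacetime gradient satisfies $|\nabla u|_*\lesssim s^{-1}(|Du|+|Lu|)\lesssim\eps_1^{1/2}t^{-1}$.

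We now go through Lemma \ref{lem:struct}. By \eqref{eq:low} and \eqref{eq:F3}, the cubic terms, the quartic terms and the terms $(c(u)-c(0))\Qcal$ can be put in $g_2$. The others are treated as follows.
\begin{itemize}
\item For $\psi=u_j$ or $\psi=\del u_j$, we have $Q_{\alpha\beta}(\psi,u_k)=\del_\alpha(\psi\del_\beta u_k)-\del_\beta(\psi\del_\alpha u_k)$. This is a divergence with $s|V|_*\lesssim s\tau|\psi||\nabla u|_*\lesssim\eps_1^{1/2}|\psi|$.
\item A variational triple contributes only $A$-terms to \eqref{eq:quad}, and they are symmetric in $j,k$. We use
\[
\del_\gamma u_j\Box u_k+\del_\gamma u_k\Box u_j=\del_\alpha\big(\del_\gamma u_j\del^\alpha u_k+\del_\gamma u_k\del^\alpha u_j-\delta^\alpha_\gamma Q_0(u_j,u_k)\big),
\]
for which $s|V|_*\lesssim\eps_1t^{-1}$.
\item For a non-resonant triple we write
\[
Q_0(u_j,u_k)=\del_\alpha(u_j\del^\alpha u_k)-m_k^2u_ju_k+u_jF_k,\qquad\del u_j\,\Box u_k=m_k^2u_k\del u_j-\del u_j\,F_k .
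\]
The divergence has $s|V|_*\lesssim\eps_1^{1/2}|u|$. The terms containing $F_k$ go in $g_2$, by \eqref{eq:F3}. The terms containing masses, including those with $K$, go in $m_is\,g_3$, because $m_j,m_k\lesssim m_i$ and $s\,m_k|u_k|\le\eps_1^{1/2}$.
\end{itemize}
This proves \eqref{eq:g}.

The support has area $O(s)$, so $\sum\|g_a\|_h\lesssim\eps_1^{1/2}\|u\|_h+\eps_1s^{-1/4}$. We sum Proposition \ref{prop:dual} over $i$ and apply Gronwall's inequality. With $\Lambda_i$ the operator for the mass $m_i$, this gives
\[
\|u_i\|_h+\|\Lambda_i^{-1}Du_i\|_h\lesssim\eps_1s^{-1/60}.
\]
On the other hand, \eqref{eq:frame} and \eqref{eq:BA} give $\|\Gamma^Ju\|_h+\|\Gamma^JDu\|_h\lesssim\eps_1s^\delta$ for $|J|\le N-1$. In particular,
\[
\|Du_i\|_h^2\le\|\Lambda_i^{-1}Du_i\|_h\|\Lambda_iDu_i\|_h\lesssim\eps_1^2\la m_is\ra s^{-1/60+\delta}.
\]
We apply \eqref{eq:interp} with $l'=N-1$ to $u_i$ and to $\la m_is\ra^{-1}Du_i$. Their derivatives $\Gamma^J$ with $|J|\le N-2$ are then $O(\eps_1s^{-\kappa})$ in $\|\cdot\|_h$. The second inequality in \eqref{eq:sob} finishes the proof.
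\end{proof}

\begin{proof}[Proof of \eqref{eq:P1}]
If $Z^I$ contains a translation, then $\tau|Z^Iu|\lesssim q^{-1}Y_{|I|-1}$ and Lemma \ref{lem:cone} suffices. So let $\phi=\Gamma^Ju_i$ with $|J|\le N-5$, and fix a point at which $s,\tau,q$ take the values $s_*,\tau_*,q_*$.

If $m_is_*\ge q_*^{2\nu}$, Lemma \ref{lem:cone} gives $\tau_*|\phi|\le Y_{N-5}/(m_is_*)\lesssim\eps_1q_*^{-\nu}$. If $\tau_*\le2s_*^{\kappa/4}$, Lemma \ref{lem:int} gives $\tau_*|\phi|\lesssim\eps_1s_*^{-3\kappa/4}\le\eps_1q_*^{-\nu}$.

In the remaining case let $\chi=\chi_0(\tau s^{-\kappa/4})$, where $\chi_0$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then $\chi=1$ at our point, and the derivatives of $\chi$ along $D$ and $\Gamma$ are bounded. The commutator $[\Box,\chi]\phi$ is supported where $\tau\asymp s^{\kappa/4}$. By \eqref{eq:F1}, \eqref{eq:hyp} and Lemma \ref{lem:int},
\[
t^2|\chi\,\Gamma^JF_i|\lesssim\eps_1\tau^{1/2}s^{5\delta-\kappa/8},\qquad t^2|[\Box,\chi]\phi|\lesssim\eps_1\la m_is\ra s^{-\kappa/2}.
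\]
For $s\le s_*$ we have $\la m_is\ra\lesssim q_*^{2\nu}$. Since $3\nu=\kappa/10$, it follows that
\[
t^2|(-\Box+m_i^2)(\chi\phi)|\lesssim\eps_1q_*^{2\nu}\,\tau^{1/2}q^{-3\nu}\qquad\text{for }s\le s_* .
\]
Proposition \ref{prop:comp} with $\gamma=-3\nu$ gives $\tau_*|\phi|\lesssim\eps_1q_*^{-\nu}$ at our point.
\end{proof}

\subsection{The system along rays}

We omit the superscript $I$ when $I$ is empty. Note that $\la\mu_i\ra\le2\tau$.

\begin{lemma}\label{lem:red}
For $|I|\le N-7$ we have
\begin{equation}\label{eq:apriori}
\la\mu_i\ra|z_i^I|\lesssim\eps_1q^{C\delta},\qquad|W_i^I|\lesssim\eps_1q^{1-\nu},\qquad\la\mu_i\ra|\rho_i^I|\lesssim\eps_1q^{-1+C\delta}.
\end{equation}
Moreover $\rho_i^I=(\tau q)^{-1}T_i^I+R_i^I$, where $\la\mu_i\ra|R_i^I|\lesssim\eps_1q^{-1-\nu/2}$ and
\begin{equation}\label{eq:T}
T_i=-B_{ijk}W_j'W_k'+K_{ijk}(0)\,\mu_jW_j\,\mu_kW_k+\omega_\gamma A^\gamma_{ijk}\,W_j'\,\mu_k^2W_k .
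\end{equation}
In general, $T_i^I$ is a sum of terms of these three forms in $(W_j^{I_1},W_k^{I_2})$, with $|I_1|+|I_2|\le|I|$ and bounded coefficients.
\end{lemma}

\begin{proof}
Let $\phi=Z^Iu_i$. The bound for $W$ is \eqref{eq:P1}. We have $\mu_is=tm_i$ and $\mu_i\tau=q^{-1}tm_i$, so \eqref{eq:ray1} gives $\la\mu_i\ra|W'|+\mu_i|W|\lesssim Y_{N-6}$. By the equation and \eqref{eq:second},
\[
\mu_i^2|W|=\tau^2s\,|\Box\phi+Z^IF_i|\lesssim Y_{N-6}+s^{-1}t^2|Z^IF| .
\]
The first bound in \eqref{eq:apriori} now follows from Lemma \ref{lem:cone}.

Next we show that $t^2Z^IF_i=T_i^I+O(\eps_1^2q^{-\nu/2})$. The cubic and quartic terms belong to the error by \eqref{eq:low} and Lemma \ref{lem:cone}. So do the quadratic terms with a coefficient $Z^{I_0}(c(u)-c(0))$, by \eqref{eq:P1}. The same holds for the strong null forms, because
\[
t^2|Q_{\alpha\beta}(\phi_1,\phi_2)|\lesssim\tau|L\phi_1|\,s|\del\phi_2|+s|\del\phi_1|\,\tau|L\phi_2| .
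\]
For the remaining terms let $\phi_1=Z^{I_1}u_j$ and $\phi_2=Z^{I_2}u_k$. By \eqref{eq:hyp}, \eqref{eq:ray1} and \eqref{eq:P1},
\begin{align*}
t^2Q_0(\phi_1,\phi_2)&=-(W_j^{I_1})'(W_k^{I_2})'+O(\eps_1^2q^{-\nu+C\delta}),\\
t^2m_jm_k\phi_1\phi_2&=\mu_jW_j^{I_1}\,\mu_kW_k^{I_2},\\
t^2\del_\gamma\phi_1\Box\phi_2&=s\del_\gamma\phi_1\,\big(\mu_k^2W_k^{I_2}-s^{-1}t^2Z^{I_2}F_k\big)=\omega_\gamma(W_j^{I_1})'\mu_k^2W_k^{I_2}+O(\eps_1^2q^{-\nu+C\delta}).
\end{align*}
Finally, $\la\mu_i\ra\tau|\Delta_\HH\phi|\lesssim\tau|\Delta_\HH\phi|+q^{-1}Y_{N-5}\lesssim\eps_1q^{-\nu}$. Inserting all this in \eqref{eq:ray2} and using $\la\mu_i\ra\le2\tau$ gives the bound for $R_i^I$. The bound for $\rho_i^I$ follows, since $|T_i^I|\lesssim\eps_1^2q^{C\delta}$.
\end{proof}

\begin{lemma}\label{lem:inv}
We have $\la\mu_i\ra|z_i|\lesssim\eps_1$ for every $i$.
\end{lemma}

\begin{proof}
Take the weights $\lambda_i$ of Proposition \ref{prop:weights}, which are constant along the ray. Let $\mathcal I=\sum_i\lambda_i|z_i|^2$. By Lemma \ref{lem:red},
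\begin{equation}\label{eq:I}
\mathcal I'=\frac2{\tau q}\sum_i\lambda_iW_i'T_i+O(\eps_1^2q^{-1-\nu/4}).
\end{equation}
Put $z_i^\pm=W_i'\pm\ii\mu_iW_i$. Let $\Dcal$ be the derivative along the free flow, acting on polynomials in $(W,W')$ by $\Dcal W_i=W_i'$ and $\Dcal W_i'=-\mu_i^2W_i$. For a triple and signs $\iota$, write
\[
z^\iota=z_i^{\iota_1}z_j^{\iota_2}z_k^{\iota_3},\qquad\sigma_\iota=\iota_1\mu_i+\iota_2\mu_j+\iota_3\mu_k,\qquad\lambda_*=\max\{\lambda_i,\lambda_j,\lambda_k\}.
\]
Then $\Dcal z^\iota=\ii\sigma_\iota z^\iota$. We claim that $\sum_i\lambda_iW_i'T_i=\Dcal\Bcal$, where $\Bcal$ is a sum of terms of two kinds, with coefficients constant along the ray:
\[
\text{(a)}\ \ O(\lambda_*)\,z^\iota,\qquad\qquad\text{(b)}\ \ O(\lambda_*)\,W_iz_j^\pm z_k^\pm\ \text{ with }\mu_i\asymp\mu_j\asymp\mu_k .
\]

\textbf{The $A$-terms.} We expand
\[
\lambda_iW_i'W_j'\mu_k^2W_k=\frac1{8\ii}\sum_\iota\lambda_i\iota_3\mu_k\,z^\iota .
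\]
For a non-resonant triple, $\lambda_i\mu_k\lesssim\lambda_*|\sigma_\iota|$. For a variational triple, the symmetry of $A$ allows us to average over the six permutations. This replaces $\lambda_i\iota_3\mu_k$ by
\[
\tfrac16\Big((\lambda_i+\lambda_j+\lambda_k)\sigma_\iota-(\iota_1\lambda_i\mu_i+\iota_2\lambda_j\mu_j+\iota_3\lambda_k\mu_k)\Big),
\]
which is $O(\lambda_*|\sigma_\iota|)$ by \eqref{eq:weights}. In both cases the coefficient vanishes when $\sigma_\iota=0$. Otherwise we divide it by $\ii\sigma_\iota$ and obtain a term of kind (a).

\textbf{The $B$-terms and $K$-terms.} These occur only for non-resonant triples. If the three masses vanish, the $K$-term is absent and $W_i'W_j'W_k'=\Dcal(W_iW_j'W_k')$. Otherwise, both $W_i'W_j'W_k'$ and $W_i'\,\mu_jW_j\,\mu_kW_k$ are real combinations of the quantities
\[
\mathrm{Re}\,z^\iota=\Dcal(\sigma_\iota^{-1}\mathrm{Im}\,z^\iota).
\]
Each monomial of $\mathrm{Im}\,z^\iota$ contains a factor $\mu_pW_p$ with $p\in\{i,j,k\}$, and $\mu_p\le|\sigma_\iota|/c_0$. We thus obtain terms of kind (b), and the claim is proved.

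For kind (a) we use $\lambda_*\lesssim\tau\max\{\la\mu_i\ra,\la\mu_j\ra,\la\mu_k\ra\}$, and for kind (b) we use $\lambda_*\lesssim\la\mu_j\ra\la\mu_k\ra$. By \eqref{eq:apriori}, we get $\tau^{-1}|\Bcal|\lesssim\eps_1^3q^{1-\nu/2}$. The difference $\Bcal'-\Dcal\Bcal$ is obtained by replacing one factor $z^\pm$ by $\rho$, which gains $q^{-1}$ in \eqref{eq:apriori}. So $\tau^{-1}|\Bcal'-\Dcal\Bcal|\lesssim\eps_1^3q^{-\nu/2}$. Together with \eqref{eq:I}, this yields
\[
\Big(\mathcal I-\frac{2\Bcal}{\tau q}\Big)'=O(\eps_1^2q^{-1-\nu/4}),\qquad\frac{|\Bcal|}{\tau q}\lesssim\eps_1^3 .
\]
Integrating along the ray gives $\mathcal I\lesssim\eps_1^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:P2} and \eqref{eq:P3}]
Lemma \ref{lem:inv}, \eqref{eq:ray1} and \eqref{eq:P1} give $Y_0\lesssim\eps_1$. Using also \eqref{eq:second} and Lemma \ref{lem:cone}, we get
\[
tm_i|\del u_i|\lesssim\mu_i|W_i'|+q^{-1}Y_1\lesssim\eps_1,\qquad
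s|\del^2u_i|\lesssim\mu_i^2|W_i|+s^{-1}t^2|F|+q^{-1}Y_1\lesssim\eps_1 .
\]
This proves \eqref{eq:P2}.

Now let $X_l=\sum_i\sum_{|I|\le l}|z_i^I|$ for $l\le N-7$. We know that $X_0\lesssim\eps_1$. Since $\mu_k\le\tau$, Lemma \ref{lem:red} gives
\[
X_l'\lesssim q^{-1}\Big(\eps_1X_l+\sum_{l_1=1}^{l-1}X_{l_1}X_{l-l_1}\Big)+\eps_1q^{-1-\nu/2}.
\]
For $\eps_1$ small, Gronwall's inequality and induction on $l$ give $X_l\lesssim\eps_1q^{l\delta_1/(2N)}$. Finally $Y_l\lesssim X_l+\eps_1$ by \eqref{eq:ray1} and \eqref{eq:P1}, which proves \eqref{eq:P3}.
\end{proof}

\section{Proof for the convergence result}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $u=u^{(m)}$, $\tilde u=u^{(0)}$ and $v=u-\tilde u$. Both solutions obey the bounds of Section \ref{sec:exist} for all $s$, with $\eps_1\asymp\eps$. We have $Pv-G^{\alpha\beta}(u,\del u)\del_\alpha\del_\beta v=g^{1}+g^{2}$, where
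\begin{align*}
g^{1}_i&=-m_i^2\tilde u_i+K_{ijk}(u)m_jm_ku_ju_k,\\
g^{2}&=\big(G^{\alpha\beta}(u,\del u)-G^{\alpha\beta}(\tilde u,\del\tilde u)\big)\del_\alpha\del_\beta\tilde u+S(u,\del u)-S(\tilde u,\del\tilde u).
\end{align*}
The energy bound gives $\|g^1\|_f\lesssim\eps|m|^2s^{1+\delta}$.

The term $g^2$ consists of quadratic null forms with $\del v$ as one argument, and of terms $O(\eps^2s^{-2}(|v|+|\del v|))$. By \eqref{eq:nullest}, \eqref{eq:P1} and \eqref{eq:P2}, we have $t|g^2|\lesssim\eps s^{-1}Y(v)$. The local energy estimate for $t\le3$ gives $E(2,v)\lesssim\eps|m|^2$. Proposition \ref{prop:energy} and Gronwall's inequality then yield
\[
E(s,v)\lesssim\eps|m|^2s^{2+\delta}.
\]

Let $w$ be $v$ or $\del v$, viewed on $\Hcal_s$ as a function of $x\in\RR^2$. Then $\|w\|_f\lesssim\eps|m|^2s^4$, and its gradient $t^{-1}Lw$ is $O(\eps)$. The inequality $\|w\|_{L^\infty}^2\lesssim\|w\|_{L^2}\|\nabla w\|_{L^\infty}$ in $\RR^2$ gives $|w|\lesssim\eps|m|s^2$. The same argument on flat slices covers $t\le3$. On the other hand, $|w|\lesssim\eps s^{-\nu}$ by \eqref{eq:P1}. We use the first bound for $s\le|m|^{-1/3}$ and the second one otherwise, and obtain $|w|\lesssim\eps|m|^{\nu/3}$.
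\end{proof}

\end{document}
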